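# The quantum boomerang effect as a signature of subdiffusion in Hermitian disordered lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wave packet launched into a disordered medium can turn around and settle, on average, where it started. Existing derivations of this quantum boomerang effect (QBE) give sufficient conditions, which include Anderson localization and a symmetry of the initial state. We prove a necessary and sufficient condition for the time-averaged effect in which neither appears. For homogeneous, statistically reflection-invariant disorder, all wave packets return if and only if transport is *subdiffusive*. Otherwise almost no Gaussian packet returns. This holds for chains with any bounded potential, however correlated, and in every dimension when the hoppings are real and the disorder has an arbitrarily weak Lorentzian component. For chains we also obtain the sharp return rate. As examples, the QBE occurs in the strongly coupled Fibonacci chain, which has no localized state. It fails in the random dimer model, although all its eigenstates are exponentially localized.

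***Introduction.*** Interference in a disordered medium can stop the spreading of a quantum particle [1]. Prat, Delande and Cherroret showed that this Anderson localization (AL) also affects the first moment: the disorder-averaged center of mass of a moving packet goes back to its starting point [2]. The effect was later found numerically in other time-reversal-symmetric models [3] and measured in a kicked rotor [4].

Noronha and Macrì [5], and independently Janarek *et al.* [6], showed that time-reversal symmetry is not needed. The sufficient conditions of Ref. [5] are *(a)* AL, *(b)* a real spectrum, *(c)* invariance of the disorder ensemble under reflection combined with time reversal, $\mathcal{RT}$, and *(d)* an initial state that is an eigenvector of $\mathcal{RT}$. Both derivations pass to the diagonal ensemble of localized eigenstates, and recent extensions also rest on AL [7]. Reference [5] asks whether its conditions can be generalized.

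Two observations suggest that AL is not the essential ingredient. Reference [2] obtained $\partial_t\langle x^2\rangle=2v_0\langle x\rangle$ for a nearly monochromatic packet in weak one-dimensional disorder. Zamora *et al.* found a boomerang in subdiffusive classical stochastic models [8]. To our knowledge, no corresponding criterion has been established for quantum Hamiltonians at arbitrary disorder strength.

In this work we prove such a criterion for two broad classes of Hermitian models. It replaces condition *(a)* by subdiffusion, removes condition *(d)*, and comes with a converse. The proof uses neither eigenstates nor the diagonal ensemble.

***Conditions for the QBE.*** Consider $H=\varepsilon(P)+V$ on $\mathbb Z^d$, with $\hbar=1$. The dispersion $\varepsilon(k)$ is a real trigonometric polynomial, so hoppings have finite range and may be complex. The potential $V$ is real and random, and an overline denotes the disorder average. Let $X$ be the first coordinate, $\mathcal R$ the reflection $x\to-x$, and $\mathcal T$ complex conjugation.

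A *packet* is any normalized state $\psi$, independent of $V$, that decays faster than every exponential. Its momentum distribution is $n_\psi(k)=|\sum_x\psi(x)e^{-ik\cdot x}|^2$. Its displacement and time-averaged displacement are

$$\Delta_\psi(t)=\overline{\langle X(t)\rangle}-\langle X(0)\rangle,\qquad \Xi_\psi(\tau)=\frac1\tau\int_0^\tau\Delta_\psi(t)\,dt .$$

We say that $\psi$ *returns* if $\Xi_\psi(\tau)\to0$. Whenever $\Delta_\psi(+\infty)$ exists, as it is taken to in Refs. [5,6], this is equivalent to $\Delta_\psi(+\infty)=0$. Transport is measured by

$$M(\tau)=\sum_x x_1^2\,\overline{|\langle x|e^{-iH\tau}|0\rangle|^2},\qquad D(\tau)=\frac{M(\tau)}{2\tau}.$$

Our conditions are:

- *(i)* The law of $V$ is translation invariant.
- *(ii)* The law of $V$ is invariant under $\mathcal R$. This is condition *(c)*.
- *(iii)* Transport is subdiffusive, meaning $D(\tau)\to0$.

The two classes of models are:

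- **Class A.** $d=1$, $\varepsilon(k)=-2\cos k$, and $|V_x|\le W$ for some $W$. Correlations are arbitrary.
- **Class B.** Any $d$, real hoppings, and $V_x=V'_x+\gamma c_x$ with $\gamma>0$. The $c_x$ are independent standard Cauchy variables. The field $V'$ is independent of them and has a translation-invariant law.

**Theorem.** *Assume (i).*

1. *For any $\varepsilon$ and $V$, if all packets return, then (iii) holds.*

*Assume also (ii).*

2. *Every packet satisfies*
$$|\Xi_\psi(\tau)|\le C_\psi\Big[D(\tau)+\sqrt{D(\tau)/2\tau}\Big]\quad\text{in class A},\tag{1}$$
$$|\Xi_\psi(\tau)|\le\tfrac12\|n_\psi\|_2\sqrt{5D(\tau)/\gamma}\quad\text{in class B}.\tag{2}$$
*Here $C_\psi<\infty$ depends only on $\psi$ and $W$, and $\|\cdot\|_2$ is the $L^2$ norm for $d^dk/(2\pi)^d$. In both classes, (iii) is therefore necessary and sufficient for all packets to return.*

3. *In class A or B, let $\tau_n\to\infty$ with $\inf_nD(\tau_n)>0$. For every width $\sigma$ and almost every $k_0$, the packet $\psi\propto e^{-x^2/2\sigma^2+ik_0\cdot x}$ satisfies*
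$$\limsup_n\,|\Xi_\psi(\tau_n)|/D(\tau_n)>0.\tag{3}$$
*In class A it suffices that $\inf_nM(\tau_n)>0$, and only finitely many $k_0$ modulo $2\pi$ are exceptional.*

4. *For any $\varepsilon$ and $V$, if $M$ is bounded, then all packets return.*

We first write $\Xi_\psi$ as a scalar product. Call a disorder-dependent operator *covariant* if translating it is the same as translating the disorder. On such operators set

$$(A,B)=\overline{\langle0|A^\dagger B|0\rangle},\qquad \|B\|^2=(B,B),\qquad I_\tau B=\int_0^\tau B(t)\,dt,$$

where $B(t)=e^{iHt}Be^{-iHt}$. By *(i)*, this evolution is unitary for the scalar product [9]. The Supplemental Material (SM) lists the standard facts that we use. The velocity $v=i[H,X]=\partial_1\varepsilon(P)$ satisfies $X(t)-X=I_tv$, so $M(\tau)=\|I_\tau v\|^2$.

Let $S^r=e^{-ir\cdot P}$ be translation by $r$. A covariant $B$ has $\overline{\langle x+r|B|x\rangle}=(S^r,B)$ for every $x$. Summing against $\psi$ gives $\overline{\langle\psi|B|\psi\rangle}=(N_\psi,B)$, where $N_\psi=n_\psi(P)$. Hence

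$$\Delta_\psi(t)=\int_0^tC(s)\,ds,\qquad C(s)=(N_\psi,v(s))\in\mathbb R.\tag{4}$$

Unitarity also gives $D(\tau)=\tau^{-1}\int_0^\tau(v,I_tv)\,dt$. The two-site packet $(|0\rangle+e^{i\theta}|r\rangle)/\sqrt2$ has $n_\psi=1+\cos(k\cdot r-\theta)$. Thus $v$ is a finite real combination of such operators $N_\psi$, and $D$ is the same combination of the $\Xi_\psi$. This proves statement 1.

Now assume *(ii)*. The antiunitary operator $\mathcal{RT}$ fixes $|0\rangle$ and every real function of $P$. In particular it fixes $N_\psi$, whether or not $\psi$ satisfies condition *(d)*. It maps $v(t)$ to $v(-t)$ evaluated in the reflected potential. Averaging gives $C(t)=C(-t)$. Therefore $\int_0^\tau\!\int_0^\tau C(t-s)\,ds\,dt=2\int_0^\tau\Delta_\psi(t)\,dt$, that is,

$$\Xi_\psi(\tau)=\frac{(I_\tau N_\psi,\,I_\tau v)}{2\tau}.\tag{5}$$

By von Neumann's ergodic theorem, $I_\tau N_\psi/\tau$ converges to a time-independent vector $N_0$. If $\|I_\tau v\|$ is bounded, so is $(N_0,I_\tau v)=\tau(N_0,v)$, which forces $(N_0,v)=0$. Then $\Xi_\psi=\frac12(I_\tau N_\psi/\tau-N_0,I_\tau v)\to0$. This proves statement 4.

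For real hoppings, split $N_\psi$ into parts $N^e_\psi$ and $N^o_\psi$ that are even and odd in $P$. The operator $\mathcal T$ fixes $H$ and $N^e_\psi$, and maps $v(t)$ to $-v(-t)$. So $(N^e_\psi,v(t))$ is odd in $t$. It is also even, by the $\mathcal{RT}$ argument, and hence vanishes. We may thus replace $N_\psi$ in Eq. (5) by

$$N^o_\psi=\sum_{r>0}s_rF_r,\qquad F_r=2\sin(r\cdot P),\qquad s_r=\langle\psi|\sin(r\cdot P)|\psi\rangle .$$

Here $r>0$ selects one vector from each pair $\pm r$. The Schwarz inequality gives

$$|\Xi_\psi(\tau)|\le\frac{\|I_\tau N^o_\psi\|\,\sqrt{M(\tau)}}{2\tau}.\tag{6}$$

The trivial estimate $\|I_\tau N^o_\psi\|=O(\tau)$ is useless once $M$ is unbounded. The next two sections give the estimates that are needed.

***QBE in chains with arbitrary correlations.*** In class A every $F_r$ can be reduced to nearest-neighbor currents. For a bounded real covariant sequence $a_x$, define

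$$F_r[a]=i\sum_xa_x\big(|x+r\rangle\langle x|-|x\rangle\langle x+r|\big),$$
$$K_r[a]=\sum_xa_x\big(|x+r\rangle\langle x|+|x\rangle\langle x+r|\big).$$

Then $F_r[1]=F_r$, $F_1=v$ and $F_0[a]=0$. Let $q_r$ be the supremum of $\|I_\tau F_r[a]\|$ over sequences with $|a_x|\le1$.

For $r=1$, define $\alpha$ by $\alpha(0)=0$ and $\alpha(x+1)-\alpha(x)=a_x$. Then $F_1[a]=i[H,\alpha(X)]$, so

$$\|I_\tau F_1[a]\|^2=\sum_x\overline{\alpha(x)^2\,|\langle x|e^{-iH\tau}|0\rangle|^2}.\tag{7}$$

Since $|\alpha(x)|\le|x|$, we have $q_1\le\sqrt{M(\tau)}$.

For $r\ge1$, insert $|y+1\rangle=(V_y-H)|y\rangle-|y-1\rangle$ with $y=x+r$ into $F_{r+1}[a]$. This gives

$$F_{r+1}[a]=F_r[aV_{\cdot+r}]-F_{r-1}[a]-\tfrac12\{H,F_r[a]\}-\tfrac i2[H,K_r[a]].\tag{8}$$

Multiplication by $H$ commutes with $I_\tau$ and increases norms by at most a factor $W+2$. The last term is a time derivative. Its integral $-\frac12(K_r(\tau)-K_r)$ has norm at most $\sqrt2$. Hence

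$$q_{r+1}\le(2W+2)q_r+q_{r-1}+\sqrt2 .$$

Induction from $q_0=0$ gives

$$\|I_\tau F_r\|\le q_r\le\kappa^{r-1}\big(\sqrt{M(\tau)}+1\big),\qquad\kappa=2W+5.\tag{9}$$

Equations (6) and (9) prove Eq. (1), with $C_\psi=\sum_{r\ge1}|s_r|\kappa^{r-1}$. The sum converges because $s_r$ decays faster than every exponential.

The rate cannot be improved. The packet $(|0\rangle+i|1\rangle)/\sqrt2$ has $N^o_\psi=v/2$, so $\Xi_\psi=D/2$ exactly. Equation (3) shows that generic Gaussian packets attain the same order along a subsequence.

The recursion also determines the prefactor. Define polynomials in $E$ by

$$p_0=0,\qquad p_1=1,\qquad p_{r+1}=(V_r-E)p_r-p_{r-1}.$$

Let $\pi_\tau$ be the spectral probability measure of $B\mapsto\frac12\{H,B\}$ in the vector $I_\tau v/\sqrt{M(\tau)}$. It gives the share of each energy in the mean square displacement. The SM proves that, under a self-averaging condition met by both examples below,

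$$\frac{\Xi_\psi(\tau)}{D(\tau)}=\int\sum_{r\ge1}s_r\,\overline{p_r(E)}\;\pi_\tau(dE)+o(1)\tag{10}$$

along any sequence of times with $M(\tau)\to\infty$. For $V=0$ and $E=-2\cos k$, the integrand is $[n_\psi(k)-n_\psi(-k)]/2v(k)$. Equation (10) is thus a time-averaged version of the weak-disorder relation of Ref. [2], valid for arbitrary packets and coupling.

***QBE in models with Lorentzian disorder.*** The recursion (8) is special to chains. In class B we show instead that every bounded, real, odd function $F$ of $P$ obeys

$$\|I_\tau F\|^2\le\frac{5\tau}{2\gamma}\,\|F\|^2.\tag{11}$$

With $F=N^o_\psi$, Eqs. (6) and (11) prove Eq. (2).

Lloyd observed that averaging one Green function over a Cauchy potential replaces the potential by the absorbing value $-i\gamma$ [10]. Equation (11) involves two Green functions, for which this rule fails. For $\mathcal T$-odd observables, however, the error has a definite sign.

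Let $\Phi$ be a Hermitian matrix of finite support with $\Phi^{\mathsf T}=-\Phi$. Let $G(w)$ be the resolvent at $E+i\eta$, with $\eta>0$, when $\gamma c_x$ is replaced by $w$ at one site $x$. The potentials at other sites may already have negative imaginary parts. The matrix $G(w)$ is symmetric. It is analytic and bounded by $1/\eta$ for $\operatorname{Im}w\le0$.

Put $G_0=G(-i\gamma)$ and $g=G_0|x\rangle$. The rank-one resolvent formula reads

$$G(w)=G_0-u(w)\,gg^{\mathsf T},\qquad u(w)=\frac{w+i\gamma}{1+(w+i\gamma)\langle x|G_0|x\rangle}.$$

So $u$ is bounded and analytic in the lower half-plane. By the Poisson formula, its average over $w=\gamma c_x$ is $u(-i\gamma)=0$.

Write $A=\operatorname{Im}G(w)=A_0-\operatorname{Im}(u\,gg^{\mathsf T})$, with imaginary parts taken entrywise. In $\operatorname{Tr}(\Phi A\Phi A)$ the terms linear in $u$ or $u^*$ average to zero. The terms in $u^2$ and $u^{*2}$ vanish because $g^{\mathsf T}\Phi g=0$. The remaining term is $\frac12|u|^2(g^{\mathsf T}\Phi g^*)(g^\dagger\Phi g)$. Antisymmetry gives $g^{\mathsf T}\Phi g^*=-g^\dagger\Phi g$, which is real. Averaging over $c_x$ alone therefore yields

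$$\mathbb E_{c_x}\operatorname{Tr}(\Phi A\Phi A)=\operatorname{Tr}(\Phi A_0\Phi A_0)-\tfrac12\,\mathbb E_{c_x}|u|^2\,(g^\dagger\Phi g)^2 .\tag{12}$$

Making a site absorbing can thus only increase the averaged trace. In the SM we do this at every site and integrate over $E$, which gives Eq. (11).

The Theorem does not require knowing whether the system is localized. For example, scaling theory predicts $M(\tau)=O(\tau^{2/3})$ at the critical disorder in three dimensions. If that unproved prediction holds for a class B model satisfying *(ii)*, then all packets return at the transition, with $\Xi_\psi=O(\tau^{-1/6})$.

***Absence of the QBE without subdiffusion.*** We now prove statement 3. For the Gaussian packet, $s_r=g_r\sin(k_0\cdot r)$ with $0<g_r\le Ce^{-r^2/4\sigma^2}$. Equation (5) becomes

$$\frac{\Xi_\psi(\tau)}{D(\tau)}=\sum_{r>0}g_r\,\beta_r(\tau)\sin(k_0\cdot r),\qquad\beta_r=\frac{(I_\tau F_r,I_\tau v)}{M(\tau)}.$$

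Along $\tau_n$, Eq. (9) gives $|\beta_r|\le C\kappa^r$ in class A, and Eq. (11) gives $|\beta_r|\le C$ in class B. Choose a subsequence along which every $\beta_r$ converges. The series then converges to an entire function of $k_0$.

This function is not identically zero. Indeed, $v=\sum_rv_rF_r$ is a finite sum, so $\sum_rv_r\beta_r=1$ at all times, and some limiting $\beta_r$ is nonzero. The real zeros of the function therefore have measure zero, and for $d=1$ there are finitely many per period. This completes the proof of the Theorem.

***Fibonacci chain.*** Let $\varphi$ be the golden mean. Set $V_x=\lambda$ if $x/\varphi+\theta$ lies in $[1-1/\varphi,1)$ modulo 1, and $V_x=0$ otherwise. The phase $\theta$ is uniform. Translations shift $\theta$, and reflection acts almost surely as $\theta\to-\theta-1/\varphi$. So *(i)* and *(ii)* hold. The spectrum is purely singular continuous [11], and condition *(a)* fails completely.

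We use the following result [12]. For $\lambda\ge8$ and

$$\nu>\frac{2\ln\varphi}{\ln\xi},\qquad\xi=\tfrac12\Big[\lambda-4+\sqrt{(\lambda-4)^2-12}\Big],$$

the chain restricted to sites $1,\dots,n$ satisfies $|\langle y|e^{-iHt}|x\rangle|\le Ce^{-\mu(|x-y|-bt^\nu)}$. The constants $C,\mu,b>0$ do not depend on $n$, $x$, $y$ or $t>0$.

All phases contain the same finite patterns. The bound therefore passes to the infinite chain uniformly in $\theta$, and $M(\tau)=O(\tau^{2\nu})$. For $\lambda\ge12$ we can take $\nu<1/2$, and Eq. (1) gives

$$\Xi_\psi(\tau)=O(\tau^{2\nu-1})\to0$$

for every packet. This is a complete time-averaged boomerang in a system with no normalizable eigenstate.

***Random dimer model.*** Divide the chain into adjacent pairs of sites, choosing between the two pairings with equal probability. Give each pair the potential $\pm\lambda$ independently, with fair signs and $0<\lambda<1$ [13]. Conditions *(i)* and *(ii)* hold.

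Almost surely the spectrum is pure point, with exponentially decaying eigenfunctions [14]. Nevertheless, for each $\delta>0$ the exponentially time-averaged mean square displacement from the origin almost surely exceeds $\tau^{3/2-\delta}$ at large $\tau$ [15, Theorem 4].

Fix $0<\delta<1/2$. By Fatou's lemma there are times $\tau_n\to\infty$ with $D(\tau_n)\ge\tau_n^{1/2-\delta}$. Statement 3 then gives

$$\limsup_{\tau\to\infty}\ |\Xi_\psi(\tau)|\,/\,\tau^{1/2-\delta}>0$$

for Gaussian packets of any width and all but finitely many $k_0$. Their averaged center of mass is unbounded.

These packets satisfy conditions *(b)*–*(d)* of Ref. [5]. They also satisfy *(a)* if it is read as exponential localization of all eigenstates. With that reading, the four conditions are not sufficient.

***Summary.*** In classes A and B, with homogeneous and reflection-invariant disorder, either transport is subdiffusive and every packet returns, or almost no Gaussian packet returns. No symmetry of the initial state is involved. Localized eigenstates are neither necessary nor sufficient.

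The result has three limits.

- It concerns the time average and does not show that $\Delta_\psi(t)$ itself converges.
- It assumes Hermiticity and homogeneous disorder, which Ref. [5] does not.
- Outside classes A and B we prove only statements 1 and 4. For box disorder in $d\ge2$, for instance, the case of subdiffusive but unbounded $M$ is not settled here.

The $\mathcal{RT}$ argument is that of Refs. [5,6], applied to $N_\psi$ instead of $\psi$, and statement 4 is a modest extension of their result. The link between displacement and spreading goes back to Ref. [2], and its classical counterpart to Ref. [8]. Equation (12) builds on Lloyd's rule [10] and is in the spirit of Büttiker's probes and Minami's determinant estimate [16]. The main contributions here are statements 2 and 3, Eq. (10), and their consequences for the two examples.

# Supplemental Material

## I. Covariant operators

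Under *(i)*, $B\mapsto\overline{\langle0|B|0\rangle}$ is a trace on bounded covariant operators. Hence $\|B^\dagger\|=\|B\|$, and $(A,B)$ is real for Hermitian $A$ and $B$. Multiplying on either side by a bounded covariant operator increases $\|\cdot\|$ by at most its operator norm.

On the Hilbert space completion, left and right multiplication by $e^{iHt}$ are commuting, strongly continuous unitary groups [9]. Each $F$ therefore has a joint spectral measure $\mu_F(dE_1,dE_2)$ of mass $\|F\|^2$. With $\omega=E_1-E_2$,

$$\|I_\tau F\|^2=\int\frac{4\sin^2(\omega\tau/2)}{\omega^2}\,d\mu_F\le5\tau\int\frac{\tau}{1+\omega^2\tau^2}\,d\mu_F.\tag{S1}$$

The inequality follows from $\min(1,4/y^2)\le5/(1+y^2)$.

The identity $X(t)-X=I_tv$ holds on the domain of $X$ even for unbounded $V$. To see this, clip $X$ at $\pm L$ to get a bounded operator $X_L$, which commutes with $V$. The operators $i[H,X_L]$ are uniformly bounded and converge strongly to $v$. The identity for $X_L$ then passes to the limit.

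## II. Derivation of the bound for Lorentzian disorder

Let $H'=\varepsilon(P)+V'$, and define

$$A_E=\operatorname{Im}(H-E-i\eta)^{-1},\qquad A'_E=\operatorname{Im}(H'-E-i\eta-i\gamma)^{-1}.$$

Let $\chi$ project onto a cube $\Lambda$ and take $\Phi=\chi F\chi$. This matrix is Hermitian and antisymmetric, because $F$ is a real odd function of $P$.

*Replacing all sites.* Enumerate the lattice. Let $G_n$ be the resolvent at $E+i\eta$ after $\gamma c_x$ is replaced by $-i\gamma$ at the first $n$ sites. By Eq. (12), the disorder average of $\operatorname{Tr}[(\Phi\operatorname{Im}G_n)^2]$ is nondecreasing in $n$.

For finitely supported $\phi$ and large $n$, we have $G_n(H'-E-i\eta-i\gamma)\phi=\phi$. Such $\phi$ form a core for $H'$, and the $G_n$ are bounded by $1/\eta$. So $G_n$ converges strongly to $(H'-E-i\eta-i\gamma)^{-1}$. Bounded convergence gives

$$\overline{\operatorname{Tr}(\Phi A_E\Phi A_E)}\le\overline{\operatorname{Tr}(\Phi A'_E\Phi A'_E)}.\tag{S2}$$

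*Removing the cube.* For any bounded covariant $B$, the Hilbert–Schmidt norm satisfies

$$\overline{\|\chi B(1-\chi)\|_{\rm HS}^2}=\sum_r\overline{|\langle0|B|r\rangle|^2}\ \#\{x\in\Lambda:\ x+r\notin\Lambda\}.$$

This is $o(|\Lambda|)$ by dominated convergence. Also $\|\chi\|_{\rm HS}=|\Lambda|^{1/2}$.

Remove the three inner projections of $\operatorname{Tr}(\chi F\chi A_E\chi F\chi A_E\chi)$ from left to right. By the Schwarz inequality, each removal changes the average by $o(|\Lambda|)$. The same holds with $A'_E$. Dividing Eq. (S2) by $|\Lambda|$ and letting the cube grow yields

$$(F,A_EFA_E)\le(F,A'_EFA'_E).\tag{S3}$$

*Integrating over energy.* The left side of Eq. (S3) is the integral against $\mu_F$ of two Lorentzians of width $\eta$, in $E_1-E$ and $E_2-E$. Their product integrates over $E$ to $2\pi\eta/(\omega^2+4\eta^2)$.

The right side has the same form, with width $\eta+\gamma$ and the measure $\mu'_F$ of $H'$, which also has mass $\|F\|^2$. Thus

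$$\int\frac{2\eta}{\omega^2+4\eta^2}\,d\mu_F\le\int\frac{2(\eta+\gamma)}{\omega^2+4(\eta+\gamma)^2}\,d\mu'_F\le\frac{\|F\|^2}{2\gamma}.$$

Setting $2\eta=1/\tau$ and using Eq. (S1) proves Eq. (11).

## III. Asymptotic displacement in chains

We assume class A, conditions *(i)* and *(ii)*, and the following self-averaging condition. Let $a_x$ be the translates of a polynomial in finitely many potential values, and let $\alpha$ be their partial sums as in Eq. (7). For all such $a$ and every $\delta>0$, we require

$$\sum_xx^2\,\operatorname{Prob}\big(|\alpha(x)-\overline{a_0}\,x|>\delta|x|\big)<\infty.\tag{S4}$$

For the Fibonacci chain, unique ergodicity makes these probabilities vanish at large $|x|$. For the dimer model they decay exponentially. This follows from Hoeffding's inequality, since the $a_x$ have finite-range dependence once the pairing is fixed.

Apply Eq. (7) to $a-\overline{a_0}$, and split each term according to the event in Eq. (S4). This gives

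$$\|I_\tau F_1[a-\overline{a_0}]\|^2\le\delta^2M(\tau)+C_{a,\delta}.\tag{S5}$$

The left side is therefore $o(M)$ as $M\to\infty$.

Write $\mathcal HB=\frac12\{H,B\}$. This map is self-adjoint, has norm at most $W+2$, and commutes with the time evolution. Let $b_{rj}(x)$ be the coefficient of $E^j$ in $p_r$, with the potential translated by $x$. Induction on Eq. (8) gives

$$F_r[a]=\sum_{j<r}\mathcal H^jF_1[a\,b_{rj}]+i[H,B_r[a]],$$

where $B_r[a]$ is bounded and covariant.

Take $a=1$ and apply $I_\tau$. The commutator contributes a bounded term. By Eq. (S5), each $b_{rj}$ can be replaced by its mean, so for fixed $r$

$$I_\tau F_r=\overline{p_r}(\mathcal H)\,I_\tau v+o(\sqrt M).$$

Hence $\beta_r(\tau)=\int\overline{p_r(E)}\,\pi_\tau(dE)+o(1)$.

Finally, $\Xi_\psi/D=\sum_rs_r\beta_r$. Equation (9) gives $|\beta_r|\le2\kappa^{r-1}$ when $M\ge1$. The recursion for $p_r$ gives $|p_r(E)|\le\kappa^{r-1}$ for $|E|\le W+2$. Dominated convergence in the sum over $r$ proves Eq. (10).
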